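\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Err}{Err}

\title[Optimal rates for the non-Gaussian membrane model]{Optimal Rates and the Boundary Correction for the non-Gaussian Membrane Model}
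\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact speed of convergence in the scaling and infinite volume limits of the interface on $[-L,L]^d\cap\Z^d$ with energy $\sum V(\Delta\phi(x))$, where $V\in C^2$ is even and $V''$ lies between two positive constants. In every dimension $d\ge2$, the Gaussian approximation of the rescaled field has error $O(1/L)$, both for cumulant generating functions and in total variation. This improves Thoma's rate $L^{-(d-1)/(6d-2)}$ under weaker hypotheses. We identify the term of order $1/L$ as a constant $\kappa(V,d)$ times a boundary integral. The constant is negative for every nontrivial Gaussian mixture, so the rate is optimal, but it can also be positive or zero. For $d\ge5$, the infinite volume limit is reached at the exact rate $L^{4-d}$.
\end{abstract}

\maketitle

\section{Introduction}

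The membrane model on the cube $\Box_L=[-L,L]^d\cap\Z^d$ is the probability measure
\[
\MM_L(d\phi)\propto\exp\Big(-\sum_{x\in\Box_{L+1}}V(\Delta\phi(x))\Big)\prod_{x\in\Box_L}d\phi(x)\prod_{x\notin\Box_L}\delta_0(d\phi(x)),
\]
where $\Delta\phi(x)=\sum_{y\sim x}(\phi(y)-\phi(x))$. For even, uniformly convex potentials with bounded second and third derivatives, Thoma \cite{T23} identified its infinite volume limit in $d\ge5$. He also showed, for $d\ge2$, that the rescaled field $\ol\phi(x)=L^{d/2-2}\phi(Lx)$ is close to a multiple of the Gaussian model. His bound on the error in the cumulant generating function is $L^{-1/10}(\log L)^3$ in $d=2$ and $L^{-(d-1)/(6d-2)}$ in $d\ge3$, which is never better than $L^{-1/6}$.

This article determines the true size of these errors. In the scaling limit it is $1/L$, and we compute the leading term. That term comes from the sites at bounded distance from the boundary, where $\Delta\phi$ is far from an independent field. In the infinite volume limit the error is of order $L^{4-d}$, and we again give the leading term.

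\subsection{Background and Motivation}

The scaling limit of the Gaussian membrane model is due to Cipriani, Dan and Hazra \cite{CDH19}. In $d=2,3$ it rests on the Green's function estimates of M\"uller and Schweiger \cite{MS19}. General potentials in $d=1$ were treated by Caravenna and Deuschel \cite{CD09}. For gradient interfaces, the Helffer--Sj\"ostrand representation \cite{HS94} gave the central limit theorem of \cite{NS97} and the quantitative theory of \cite{AW22}; see \cite{BS11,BCS26} for non-convex potentials. For the non-Gaussian membrane model in $d\ge2$, the rates of \cite{T23} are, as far as we know, the best in the literature.

We build directly on \cite{T23}. From there we take the passage to the Laplacian field, the harmonic Bergman projection and the bound on its diagonal, the simplified energy with its one-dimensional approximation, and the use of the Poincar\'e inequality to average the boundary term.

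The Laplacian field is an independent field conditioned on about $L^{d-1}$ linear constraints, so our problem is one of equivalence of ensembles. For one constraint on $n$ variables, Diaconis and Freedman \cite{DF88} showed that a marginal changes by $O(1/n)$. A fixed number of constraints is considered in \cite{GV25}. Proposition~\ref{p.single} and Theorem~\ref{t.master} below are estimates of this kind for an arbitrary subspace.

\subsection{Statement of Main Results}

Throughout, $d\ge2$ and
\begin{equation}\label{e.V}
V\in C^2(\R)\text{ is even},\qquad 0<\lambda\le V''\le\Lambda<\infty .
\end{equation}
No third derivative is needed. Let $\nu$ be the probability measure proportional to $e^{-V(\xi)}d\xi$, let $\psi(t)=\log\E_\nu e^{t\xi}$, and let $\sigma^2=\psi''(0)$. We write $\MM^G_L$ for the model with potential $\xi^2/2$. For $d\ge3$, let $\Gamma$ be the Green's function of $-\Delta$ on $\Z^d$.

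\begin{theo}[Infinite Volume Limit]\label{t.inf}
Let $d\ge5$ and let $F:\Z^d\to\R$ have finite support. Set $\mathcal D_L=\sum_x(\Gamma*F)(x)^2-\Var_{\MM^G_L}\sum_xF(x)\phi(x)$. Then, as $L\to\infty$,
\[
\log\E_{\MM_L}\exp\Big(\sum_xF(x)\phi(x)\Big)=\sum_{x\in\Z^d}\psi\big((\Gamma*F)(x)\big)-\frac{\sigma^2}2\mathcal D_L+O(L^{3-d}).
\]
Moreover $0\le\mathcal D_L=O(L^{4-d})$, and $\mathcal D_L\asymp L^{4-d}$ if $\sum_xF(x)\ne0$.
\end{theo}

The convergence is \cite[Theorem 1.1]{T23}, whose proof passes through an error $O(L^{2-d/2+\eps})$.

We treat smeared and pointwise observables together. Let $\Omega=(-1,1)^d$. A \emph{test function} is an expression $f=f_0+\sum_{i=1}^nc_i\delta_{y_i}$, where $f_0:\ol\Omega\to\R$ is bounded, $y_i\in\ol\Omega$, and $n=0$ if $d\ge4$. Put $|f|=\sup|f_0|+\sum|c_i|$ and
\[
\ol\phi(f)=L^{-d}\sum_{x\in L^{-1}\Box_L}f_0(x)\ol\phi(x)+\sum_ic_i\ol\phi(y_i).
\]
Off the lattice, $\ol\phi(y)$ is any deterministic convex combination of the lattice values within distance $d/L$ of $y$, for instance a piecewise affine interpolation. We call $f$ \emph{regular} if $f_0$ is continuous and all $y_i\in\Omega$. In that case let $u\in H^2_0(\Omega)$ solve $\Delta_{\R^d}^2u=f$, and set
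\[
I(f)=\int_{\pa\Omega}(\Delta_{\R^d}u)^2\,dS .
\]
The integrand is defined on the open faces of $\Omega$ by local elliptic regularity.

\begin{theo}[Sharp Gaussian Approximation]\label{t.main}
Let
\[
\Err_L(f)=\log\E_{\MM_L}e^{\ol\phi(f)}-\log\E_{\MM_L^G}e^{\sigma\ol\phi(f)}.
\]
\begin{enumerate}
\item[(a)] There is $C=C(d,\lambda,\Lambda)$ such that, for all test functions $f$ and all $L\ge1$,
\[
|\Err_L(f)|\le C\,\frac{|f|^2+|f|^4}{L}.
\]
\item[(b)] There is $\kappa=\kappa(V,d)\in\R$ such that, for all regular $f$,
\[
\Err_L(f)=\frac{\kappa\,I(f)}{2L}+o\Big(\frac1L\Big).
\]
Here $I(f)<\infty$, and $I(f)>0$ whenever $f$ is nonnegative and not zero.
\end{enumerate}
\end{theo}

Part (a) replaces the estimates of \cite[Theorems 1.2 and 1.3]{T23} and removes the hypothesis $u\in C^5(\ol\Omega)$ from the former. The same rate holds for the laws themselves.

\begin{theo}[Total Variation]\label{t.tv}
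Let $f^1,\dots,f^m$ be linearly independent regular test functions. The total variation distance between the law of $(\ol\phi(f^i))_{i\le m}$ under $\MM_L$ and the law of $(\sigma\ol\phi(f^i))_{i\le m}$ under $\MM^G_L$ is $O(1/L)$. It is of exact order $1/L$ if $\kappa I(f^i)\ne0$ for some $i$.
\end{theo}

One might expect that $\kappa=0$ only for quadratic $V$. The last theorem shows that $\kappa\ne0$ on a large class of potentials, but that this expectation is false.

\begin{theo}[Sign of the Correction]\label{t.sign}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $V$ satisfies \eqref{e.V} and $\nu$ is a non-Gaussian mixture of centered Gaussian laws, then $\kappa<0$.
\item[(b)] If $V(\xi)=\xi^2/2-\eps\cos\xi$ with $\eps\ne0$ small, then $\eps\kappa<0$.
\item[(c)] There is a non-quadratic, real analytic $V$ satisfying \eqref{e.V} with $\kappa=0$.
\end{enumerate}
\end{theo}

\begin{remark}
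Part (a) applies to $V(\xi)=\xi^2/2+\log\cosh\xi$, since $1/\cosh\xi=\E e^{-\xi^2T/2}$ for the exit time $T$ of Brownian motion from $[-1,1]$. Take $u=\prod_i(1-x_i^2)^2$, or $f=\delta_0$ in $d=2,3$. We see that $1/L$ cannot be improved even under all the hypotheses of \cite{T23}.
\end{remark}

\begin{remark}
The quantity $I(f)$ is the one in Hadamard's formula for the variation of $\int fu$ when the boundary of a clamped plate is moved. Informally, Theorem~\ref{t.main}(b) says that the model behaves to first order like a Gaussian membrane whose boundary is displaced outward by $\kappa/\sigma^2$ lattice spacings. We obtain $\kappa$ from a half-space problem, see \eqref{e.kappan}, and have no closed formula for it. Remark~\ref{r.lip} extends Theorem~\ref{t.main}(a), for bounded $f$, to Lipschitz domains.
\end{remark}

\subsection{Notation and Proof Outline}

We write $\inner{\cdot,\cdot}$ and $\|\cdot\|$ for the $\ell^2$ product and norm, $\|\cdot\|_p$ for the $\ell^p$ norm, and $a_x$ or $a(x)$ for coordinates. Products and functions of fields are taken site by site, and fields are extended by zero when needed. Constants $C,c>0$ depend on $d,\lambda,\Lambda$, and are uniform when $\lambda^{-1}$ and $\Lambda$ are bounded. In asymptotic statements they may also depend on the objects held fixed. Let $\omega=\Lambda-\lambda$.

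Set $D=\Box_{L+1}$ and $\rho(x)=L+2-|x|_\infty$, so that $D\setminus\Box_L=\{\rho=1\}$. The field $\eta=\Delta\phi$ lies in
\[
E=\{\Delta v:\ v=0\text{ outside }\Box_L\}\subset\R^D,
\]
and its density on $E$ is proportional to $\exp(-\sum V(\eta_x))$. The space $E^\perp$ consists of the functions on $D$ that are harmonic in $\Box_L$. Let $\Pi$ and $K$ be the orthogonal projections onto $E$ and $E^\perp$; thus $K$ is the Bergman projection. Define
\[
k_x=\inner{\one_x,K\one_x}=\|K\one_x\|^2\le1,\qquad\|a\|_k^2=\sum_{x\in D}k_xa_x^2,\qquad\|a\|_*^2=\sum_{x\in D}\rho(x)^{-2}a_x^2 .
\]
By Cauchy--Schwarz,
\begin{equation}\label{e.point}
|h_x|\le k_x^{1/2}\|h\|\qquad(h\in E^\perp).
\end{equation}
We have $k_x\le C\rho(x)^{-d}$ by Lemma~\ref{l.k}, and so $\|a\|_k\le C\|a\|_*$.

For $F\in\R^{\Box_L}$, let $a[F]$ be the unique element of $E$ with $\Delta a[F]=F$ in $\Box_L$. Equivalently, $\inner{F,v}=\inner{a[F],\Delta v}$ for all $v$ supported in $\Box_L$. For a test function $f$, define $F_L(f)$ by $\ol\phi(f)=\inner{F_L(f),\phi}$, and put $a_L(f)=a[F_L(f)]$. Under $\MM_L^G$ the field $\eta$ is a standard Gaussian vector in $E$. Hence
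\begin{equation}\label{e.err}
\Err_L(f)=\log\E_{\MM_L}e^{\inner{a,\eta}}-\tfrac12\sigma^2\|a\|^2,\qquad a=a_L(f).
\end{equation}

Sections~\ref{s.HS}--\ref{s.min} hold for any finite set $D$ and any subspace $E\subset\R^D$. Their main point is that conditioning on $E$ changes the law of $\eta_x$ by $O(k_x)$, where the entropy argument of \cite{T23} gives the square root of this. As a result, the cumulant generating function is that of the independent field up to $O(\|a\|_k^2)$, and no boundary layer has to be discarded.

Since $\sum_jj^{-d}<\infty$, only sites at bounded depth contribute to leading order. In Section~\ref{s.layer} we show that their contribution per unit area converges. The main theorems are proved in Section~\ref{s.proofs}. Section~\ref{s.berg} contains the deterministic input, chiefly a discrete Rellich inequality which gives $\|a_L(f)\|_*^2=O(1/L)$ with no regularity assumption.

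\section{The Helffer--Sj\"ostrand Equation on a Subspace}\label{s.HS}

For $b,s\in\R^D$, let $\mu$ be the probability measure on $s+E$ with density proportional to $\exp(\inner{b,\eta}-\sum_xV(\eta_x))$. When $s=0$ we call it $\mu^b$. Let $\pa$ be the gradient along $E$, so that $\pa\eta_x=\Pi\one_x$. The operator
\[
\mathcal LX=\operatorname{tr}\pa^2X-\inner{V'(\eta)-b,\pa X}
\]
is the generator of the form $\E\|\pa X\|^2$ on $H^1(\mu)$. The Brascamp--Lieb inequality \cite{BL76} gives the Poincar\'e inequality $\Var X\le\lambda^{-1}\E\|\pa X\|^2$. In particular, each centered moment of a Lipschitz function is bounded in terms of $\lambda$ and the Lipschitz constant.

Let $A_x=-\mathcal L+V''(\eta_x)$, and let $A$ act on fields by $(Av)_x=A_xv_x$. Its form is
\[
\A(v,v')=\sum_x\E\big[\inner{\pa v_x,\pa v'_x}+V''(\eta_x)v_xv'_x\big],\qquad v,v'\in H^1(\mu;\R^D).
\]
The associated norm $\|\cdot\|_\A$ is equivalent to the $H^1$ norm, with constants depending only on $\lambda,\Lambda$. Let $P$ be the $\A$-orthogonal projection onto the $E$-valued fields, and let $P^\perp=1-P$. Since $\Pi v$ is $E$-valued,
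\begin{equation}\label{e.PK}
\|P^\perp v\|_\A\le\|Kv\|_\A\le C\|Kv\|_{H^1}.
\end{equation}

We use the Helffer--Sj\"ostrand representation \cite{HS94,NS97}; see also \cite[Section 2]{T23}. For Lipschitz $X,X'$ it states that $\Cov(X,X')=\E\inner{v,\pa X'}$, where $v$ is the $E$-valued field with $\A(v,v')=\E\inner{\pa X,v'}$ for all $E$-valued $v'$. In our notation,
\begin{equation}\label{e.HS}
\pa X=\Pi z,\quad\pa X'=\Pi z'\qquad\Longrightarrow\qquad\Cov(X,X')=\E\inner{PA^{-1}z,z'} .
\end{equation}

Define
\[
\beta_x=\E V'(\eta_x),\qquad Y=K(V'(\eta)-\beta).
\]
Integration by parts along $E$ gives
\begin{equation}\label{e.ibp}
\E\,\pa X=\E\big[X\,\Pi(V'(\eta)-b)\big].
\end{equation}
Taking $X=1$, we obtain
\begin{equation}\label{e.beta}
\beta-b\in E^\perp,\qquad\Pi(V'(\eta)-b)=V'(\eta)-\beta-Y .
\end{equation}
Thus $Y_x$ is the fluctuating force that the constraints exert on $\eta_x$. It has size $k_x^{1/2}$, but its correlation with $\eta_x$ is much smaller.

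\begin{lem}\label{l.Y}
We have $\E Y_x^2\le Ck_x$. For $g\in C^1(\R)$ with bounded derivative,
\[
|\E[g(\eta_x)Y_x]|\le C\|g'\|_\infty\,k_x .
\]
\end{lem}

\begin{proof}
The variable $Y_x$ is centered, and $\pa Y_x=\Pi z'$ with $z'=V''(\eta)K\one_x$. Since $\|z'\|\le\Lambda k_x^{1/2}$, the Poincar\'e inequality gives the first bound.

Let $\zeta=A_x^{-1}g'(\eta_x)$, so that $\|\zeta\|_{H^1}\le C\|g'\|_\infty$. By \eqref{e.HS},
\[
\E[g(\eta_x)Y_x]=\E\inner{P(\zeta\one_x),z'}=k_x\E[\zeta V''(\eta_x)]-\E\inner{P^\perp(\zeta\one_x),z'}.
\]
By \eqref{e.PK}, $\|P^\perp(\zeta\one_x)\|_\A\le Ck_x^{1/2}\|\zeta\|_{H^1}$. Both terms are therefore at most $C\|g'\|_\infty k_x$ in absolute value.
\end{proof}

\section{Marginals and the Simplified Energy}\label{s.single}

\subsection{The One-dimensional Equation}

For $t\in\R$, let $U(\xi)=V(\xi)-t\xi$ and $\nu^t\propto e^{-U}d\xi$. The centered moments of $\nu^t$ are bounded uniformly in $t$, so $\psi'''$ and $\psi''''$ are bounded. As $\psi$ is even,
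\begin{equation}\label{e.psi}
|\psi''(t)-\sigma^2|\le C\min(|t|,t^2).
\end{equation}
For continuous $\varphi$ of at most linear growth, set
\[
\mathcal S\varphi(\xi)=e^{U(\xi)}\int_\xi^\infty(\varphi-\E_{\nu^t}\varphi)e^{-U}=-e^{U(\xi)}\int_{-\infty}^\xi(\varphi-\E_{\nu^t}\varphi)e^{-U}.
\]
This is the only solution of polynomial growth of Stein's equation $-g'+U'g=\varphi-\E_{\nu^t}\varphi$; see \cite{St86}. Let $\tau=\tau_t=\mathcal S(\mathrm{id})$ be the Stein kernel of $\nu^t$. It coincides with the one-dimensional minimizer used in \cite{T23}.

\begin{lem}\label{l.stein}
For bounded continuous $\varphi$, we have $\|\mathcal S\varphi\|_\infty+\|(\mathcal S\varphi)'\|_\infty\le C\|\varphi\|_\infty$. Moreover $\tau\in C^2$, and
\[
-\tau''+U'\tau'+V''\tau=1,\qquad\E_{\nu^t}\tau=\psi''(t),\qquad\|\tau-\psi''(t)\|_\infty+\|\tau'\|_\infty+\|\tau''\|_\infty\le C\omega .
\]
The constants do not depend on $t$.
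\end{lem}

\begin{proof}
Let $\xi_*$ minimize $U$. For $\xi>\xi_*$, uniform convexity gives
\[
e^{U(\xi)}\int_\xi^\infty e^{-U}\le\min\big(C,1/U'(\xi)\big),
\]
and there is a symmetric bound for $\xi<\xi_*$. This bounds $\mathcal S\varphi$ and $U'\mathcal S\varphi$, and hence $(\mathcal S\varphi)'$.

We have $\lambda\E_{\nu^t}(\xi-\xi_*)^2\le\E_{\nu^t}[(\xi-\xi_*)U']=1$. Thus $|\xi-\psi'(t)|\le|U'(\xi)|/\lambda+C$, and it follows that $\tau$ is bounded. So $\tau'=U'\tau-\xi+\psi'(t)$ is $C^1$ with at most linear growth. Multiplying this identity by $\xi$ and integrating gives $\E_{\nu^t}\tau=\psi''(t)$. Differentiating it gives the second order equation.

Test that equation against $(\tau-1/\lambda)_+$ and $(1/\Lambda-\tau)_+$ in $L^2(\nu^t)$. This shows $1/\Lambda\le\tau\le1/\lambda$, so $|\tau-\psi''(t)|+|1-V''\tau|\le C\omega$. Testing it against $1$ shows that $1-V''\tau$ is centered. Hence $\tau'=\mathcal S(1-V''\tau)$, and the first assertion bounds $\tau'$ and $\tau''$.
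\end{proof}

\subsection{Single-spin Estimates}

Without the constraint that fields be $E$-valued, the Helffer--Sj\"ostrand equation with a deterministic source $a$ is solved by $a\ol u$, where
\[
\ol u_x=A_x^{-1}1 .
\]
Testing against constants gives $\E[V''(\eta_x)\ol u_x]=1$. We also put
\[
w_x=\ol u_x-\psi''(\beta_x).
\]

\begin{prop}\label{p.single}
The law of $\eta_x$ is within $Ck_x$ of $\nu^{\beta_x}$ in total variation. Moreover, for all $a\in\R^D$,
\begin{equation}\label{e.w}
|\E w_x|\le C\omega k_x,\qquad\|P^\perp(aw)\|_\A\le C\omega\|a\|_k .
\end{equation}
\end{prop}

\begin{proof}
Take $t=\beta_x$. Let $\varphi$ be bounded and continuous, and let $g=\mathcal S\varphi$. The $x$-th coordinate of \eqref{e.ibp} with $X=g(\eta_x)$, together with \eqref{e.beta}, gives
\[
\E\varphi(\eta_x)-\E_{\nu^t}\varphi=\E\big[(-g'+U'g)(\eta_x)\big]=-k_x\E g'(\eta_x)+\E[g(\eta_x)Y_x].
\]
By Lemmas~\ref{l.Y} and \ref{l.stein}, this is $O(k_x\|\varphi\|_\infty)$. The first claim follows.

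Write $\tau_x=\tau_{\beta_x}(\eta_x)$, and similarly $\tau_x'$ and $\tau_x''$. The first claim, applied to $\tau-\psi''(t)$, gives $|\E\tau_x-\psi''(\beta_x)|\le C\omega k_x$. By \eqref{e.beta},
\[
\mathcal L\tau_x=(1-k_x)\tau_x''-(V'(\eta_x)-\beta_x-Y_x)\tau_x'.
\]
Hence $A_x\tau_x=1+r_x$, with $r_x=k_x\tau_x''-Y_x\tau_x'$ and $\E r_x^2\le C\omega^2k_x$. Thus $\ol u_x=\tau_x-A_x^{-1}r_x$. Since $A_x$ is symmetric,
\[
\E\ol u_x=\E\tau_x-\E[\ol u_xr_x]=\E\tau_x-\E[\tau_xr_x]+\E[r_xA_x^{-1}r_x].
\]
The last term is at most $C\omega^2k_x$. Lemma~\ref{l.Y} with $g=\tau\tau'$ gives $|\E[\tau_xr_x]|\le C\omega k_x$. This proves the first bound in \eqref{e.w}.

We have also shown that $w_x=\tau_x^\circ+q_x$, where $\tau^\circ_x=\tau_x-\E\tau_x$ and $\|q_x\|_{H^1}^2\le C\omega^2k_x$. So $\|K(aq)\|_{H^1}\le C\omega\|a\|_k$. The vector $K(a\tau^\circ)$ is centered. Its Jacobian $K\diag(a_x\tau'_x)\Pi$ has squared Hilbert--Schmidt norm at most $\sum_xk_xa_x^2(\tau'_x)^2$. The Poincar\'e inequality now gives $\|K(a\tau^\circ)\|_{H^1}\le C\omega\|a\|_k$, and \eqref{e.PK} completes the proof.
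\end{proof}

Define a quadratic form on all of $\R^D$ by
\begin{equation}\label{e.B}
\B(a)=\sum_xa_x^2\,\E w_x-\|P^\perp(aw)\|_\A^2 .
\end{equation}
We write $\B^b$ when $\mu=\mu^b$. By \eqref{e.w} and Cauchy--Schwarz,
\begin{equation}\label{e.Bcont}
|\B(a)-\B(a')|\le C\|a-a'\|_k\|a+a'\|_k .
\end{equation}

\section{Minimization of the Helffer--Sj\"ostrand Energy}\label{s.min}

The next theorem compares the constrained minimizer $P(a\ol u)$ with $a\ol u$. It is used for both the infinite volume limit and the scaling limit.

\begin{theo}\label{t.master}
For every subspace $E\subset\R^D$ and every $a\in E$,
\begin{equation}\label{e.master}
\Big|\log\E_{\mu^0}e^{\inner{a,\eta}}-\sum_x\psi(a_x)\Big|\le C(1+\|a\|^2)\|a\|_k^2,
\end{equation}
where $C=C(\lambda,\Lambda)$. Under $\mu^{ta}$ with $t\in[0,1]$, we have $\|\beta\|\le C\|a\|$ and
\begin{equation}\label{e.refined}
\big|\Var\inner{a,\eta}-\sigma^2\|a\|^2-\B^{ta}(a)\big|\le C\big(\eps+\eps^{1/2}\|a\|_k\big),
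\end{equation}
where $\eps=\|a\|_4^4+\|a\|_\infty^2(1+\|a\|^2)\|a\|_k^2$.
\end{theo}

\begin{proof}
Under $\mu^0$ we have $\E\eta=0$ and $\beta=0$, by symmetry. In particular,
\begin{equation}\label{e.cgf}
\log\E_{\mu^0}e^{\inner{a,\eta}}=\int_0^1(1-t)\Var_{\mu^{ta}}\inner{a,\eta}\,dt .
\end{equation}
Work under $\mu^{ta}$, and let $v=P^\perp(a\ol u)$. Since $\|a\ol u\|_\A^2=\sum a_x^2\E\ol u_x$, formula \eqref{e.HS} gives
\begin{align}
\Var\inner{a,\eta}&=\sum_xa_x^2\big(\psi''(\beta_x)+\E w_x\big)-\|v\|_\A^2,\label{e.var}\\
\frac{d\beta_x}{dt}&=\Cov(\inner{a,\eta},V'(\eta_x))=a_x-\E[V''(\eta_x)v_x].\label{e.dbeta}
\end{align}
As $\|v\|_\A\le\|a\ol u\|_\A\le C\|a\|$, we get $\|\beta\|\le C\|a\|$.

Because $a\in E$, we have $v=P^\perp(aw)+P^\perp z$ with the deterministic field $z=a(\psi''(\beta)-\sigma^2)$. By \eqref{e.psi},
\[
\|Kz\|\le\sum_xk_x^{1/2}|z_x|\le C\|a\|_k\|\beta\|.
\]
With \eqref{e.PK} and \eqref{e.w}, this yields $\|v\|_\A\le C(1+\|a\|)\|a\|_k$. Integrating \eqref{e.dbeta}, we find that $h=\beta-ta$ satisfies $\|h\|\le C(1+\|a\|)\|a\|_k$. By \eqref{e.beta}, $h$ lies in $E^\perp$, so \eqref{e.point} gives
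\[
\sum_xa_x^2|\psi''(\beta_x)-\psi''(ta_x)|\le C\|h\|\sum_xk_x^{1/2}a_x^2\le C\|h\|\,\|a\|\,\|a\|_k .
\]
Inserting these bounds and \eqref{e.w} into \eqref{e.var},
\[
\Big|\Var\inner{a,\eta}-\sum_xa_x^2\psi''(ta_x)\Big|\le C(1+\|a\|^2)\|a\|_k^2 .
\]
Now \eqref{e.master} follows from \eqref{e.cgf}.

By \eqref{e.var}, the left side of \eqref{e.refined} is at most $|\inner{a,z}|+C\|z\|\|a\|_k+C\|z\|^2$. By \eqref{e.psi}, both $|\inner{a,z}|$ and $\|z\|^2$ are at most $C\sum a_x^2\beta_x^2$. This sum is at most $2\|a\|_4^4+2\|a\|_\infty^2\|h\|^2\le C\eps$.
\end{proof}

To control densities, we apply Proposition~\ref{p.single} on the level sets of the observables. The variational formula used below for the Hessian of a marginal is in the spirit of \cite{BL76,BBN03}.

\begin{prop}\label{p.entropy}
Let $M\subset E$ be a subspace of dimension $m$. Suppose that $\|a\|_k^2+\|a\|_\infty^2\le\delta\|a\|^2$ for all $a\in M$. Under $\mu^0$, the orthogonal projection of $\eta$ onto $M$ has relative entropy at most $Cm^3\delta^2$ with respect to $N(0,\sigma^2\mathrm{Id}_M)$.
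\end{prop}

\begin{proof}
Let $e^{-\Phi}$ be the density of the projection. Given that the projection equals $s$, the field $\eta$ has the law of Section~\ref{s.HS} on $s+E'$, with $E'=E\cap M^\perp$ and $b=0$. In this proof $\beta,\ol u,\A,P$ refer to that law. The diagonal entries $k_x'$ of the projection onto $(E')^\perp$ satisfy $k_x'\le k_x+\delta$.

Fix a unit vector $a\in M$; then $\sum k'_xa_x^2\le2\delta$. Let $\pa_a$ denote the derivative in $s$ in the direction $a$. We have $\pa_a\Phi=\inner{a,\beta}$. Since $A^{-1}(V''(\eta)a)=a$, formula \eqref{e.HS} gives
\[
\pa_a\beta_x=a_x\E V''(\eta_x)-\Cov\big(\inner{a,V'(\eta)},V'(\eta_x)\big)=\E[V''(\eta_x)(P^\perp a)_x].
\]
Hence $\pa_a^2\Phi=\|P^\perp a\|_\A^2$ and $\|\pa_a\beta\|\le C$. As $\beta=0$ at $s=0$, we get $\|\beta\|\le C\|s\|$.

Since $a\perp E'$, we have $P(a\ol u)=0$. With $z=a(\ol u-\sigma^2)$, it follows that $\sigma^2P^\perp a=a\ol u-P^\perp z$ and $\A(a\ol u,P^\perp z)=\E\inner{a,z}$. Therefore
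\[
\sigma^4\pa_a^2\Phi=\sigma^2-\E\inner{a,z}+\|P^\perp z\|_\A^2 .
\]
By \eqref{e.w} and \eqref{e.psi}, the last two terms are bounded by $C\sum a_x^2(k_x'+\beta_x^2)\le C\delta(1+\|s\|^2)$. The gradient of $\Phi$ vanishes at $0$, so
\[
\|\nabla\Phi(s)-s/\sigma^2\|\le C\delta\|s\|(1+\|s\|^2).
\]
The Gaussian logarithmic Sobolev inequality bounds the relative entropy by $\frac12\sigma^2\int\|\nabla\Phi(s)-s/\sigma^2\|^2e^{-\Phi(s)}ds$. Each coordinate of $s$ has a bounded sixth moment, and the claim follows.
\end{proof}

\section{The Boundary Layer}\label{s.layer}

We return to the cube. For $g\in C_c^\infty(\R^d)$, let $g_L(x)=g(x/L)$ for $x\in D$.

\begin{prop}\label{p.layer}
There is $\kappa=\kappa(V,d)$ with the following property. For every $g\in C_c^\infty(\R^d)$ and every sequence $b=b_L\in E$ with $\sup_L\|b_L\|<\infty$,
\[
\lim_{L\to\infty}L^{1-d}\B^{b}(g_L)=\kappa\int_{\pa\Omega}g^2\,dS .
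\]
On the class \eqref{e.V} with $\lambda,\Lambda$ fixed, $\kappa$ is continuous under uniform convergence of $V''$.
\end{prop}

We realize all the measures on one probability space by driving their Langevin dynamics with the same noise, as in \cite{FS97}. Each object in \eqref{e.B} is then the fixed point of a contraction, and we pass to the limit in these contractions.

\subsection{Coupling and Profiles}

Let $(dB_x)_{x\in\Z^d}$ be independent white noises in time, and let $\mathcal K$ be the $L^2$ space they generate. Let $\vartheta_t$ be the time shift and $\mathcal F_0$ the $\sigma$-field of the noise before time $0$. The operators
\[
SX=\int_0^\infty e^{-\Lambda t}\vartheta_{-t}X\,dt,\qquad RX=\int_0^\infty e^{-\Lambda t}\,\E[\vartheta_tX\mid\mathcal F_0]\,dt
\]
on $\mathcal K$ have norm at most $1/\Lambda$ and do not depend on $L$. They act on fields site by site.

Let $W(\xi)=\Lambda\xi-V'(\xi)$, so that $0\le W'\le\omega<\Lambda$. Let $Z_x=\sqrt2\int_{-\infty}^0e^{\Lambda t}dB_x(t)$. By the contraction principle, the equations
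\begin{equation}\label{e.dyn}
\xi_x=Z_x+SW(\xi_x),\qquad\eta=\Pi\big(Z+b/\Lambda+SW(\eta)\big)
\end{equation}
have unique solutions, and these are $\mathcal F_0$-measurable. The process $\vartheta_t\eta$ is a stationary solution of
\[
d\eta=-\Pi(V'(\eta)-b)\,dt+\sqrt2\,\Pi\,dB,
\]
whose generator is $\mathcal L$. So $\eta$ has law $\mu^b$. Likewise the $\xi_x$ are independent with law $\nu$. By the Markov property,
\begin{equation}\label{e.R}
R=(\Lambda-\mathcal L)^{-1}\quad\text{on square integrable functions of }\eta .
\end{equation}

For each face of $D$, fix a signed permutation matrix $O$ which maps $e_1$ to the inner normal. For $x\in D$, choose a nearest face, and let $T_x$ be the substitution $B_y\mapsto B_{x+Oy}$. It preserves laws, commutes with $R$ and $S$, and maps $\xi_0$ to $\xi_x$.

A \emph{profile} is an element $\sF=(\sF_j)_{j\ge1}$ of the Hilbert space $\mathcal X=\ell^2(\mathbb N;\mathcal K)$. It defines the random field $(J\sF)_x=T_x\sF_{\rho(x)}$ on $D$. Let $\sI_n$ be the profile equal to $1$ for $j\le n$ and to $0$ for $j>n$. For random fields depending on $L$, set
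\[
[X]^2=L^{1-d}\E\|X\|^2,\qquad X\simeq X'\iff[X-X']\to0 .
\]
Clearly $[J\sF]\le C\|\sF\|_{\mathcal X}$. Riemann sums on each layer and dominated convergence give
\begin{equation}\label{e.iso}
L^{1-d}\E\inner{g_LJ\sF,g_LJ\sG}\longrightarrow\inner{\sF,\sG}_{\mathcal X}\int_{\pa\Omega}g^2\,dS .
\end{equation}
The choice $g_L=1$ is allowed, by taking $g=1$ on $[-2,2]^d$.

\begin{lem}\label{l.K}
There is a linear operator $\sK$ on $\mathcal X$, independent of $V$, such that $K(g_LJ\sF)\simeq g_LJ\sK\sF$ for all $\sF$ and $g$. Both $\sK$ and $1-\sK$ have norm at most $1$.
\end{lem}

\begin{proof}
Consider the profiles $\sF$ for which such a profile $\sK\sF$, independent of $g$, exists. By \eqref{e.iso} it is unique. Since $K$ and $1-K$ are contractions, $\sK\sF$ and $\sF-\sK\sF$ have norm at most $\|\sF\|_{\mathcal X}$. These profiles therefore form a closed subspace. It suffices to treat $\sF$ with one nonzero entry $\sF_j$, in the following two cases.

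\emph{Case 1: $\sF_j=1$.} We show that $\sK\sF=0$. By \eqref{e.iso}, linearity and density in $L^2(\pa\Omega)$, we may assume that the support of $g$ meets only one closed face of $\Omega$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For an integer $N$, set
\[
v=g_L\cdot(\rho-j)_+\,\chi\big((\rho-j)/N\big).
\]
This function is supported in $\Box_L$, so $K\Delta v=0$. The field $\Delta v-g_L\one_{\{\rho=j\}}$ is supported on at most $2N+2$ layers, where it is bounded by $C/N+C_N/L$. Hence $\limsup_L[K(g_LJ\sF)]^2\le C/N$, and we let $N\to\infty$.

\emph{Case 2: $\sF_j$ is centered and depends on finitely many $B_y$.} The variables $\zeta_x=T_x\sF_j$, for $\rho(x)=j$, are centered and have a bounded range of dependence. So, for deterministic vectors $p_x$,
\begin{equation}\label{e.orth}
\E\Big\|\sum_x\zeta_xp_x\Big\|^2\le C\sum_x\|p_x\|^2 .
\end{equation}

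For $U\subset\Z^d$, let $\Pi_U$ be the projection of $\ell^2(\Z^d)$ onto the closed span of $\{\Delta\one_y:y\in U\}$. Let $U_\infty=\{y_1\ge2\}$, $U_N=U_\infty\cap\Box_N$ for $N>j$, and
\[
\pi^N=(1-\Pi_{U_N})\one_{je_1}.
\]
The function $\pi^N$ has finite support in $\{y_1\ge1\}$. The projections $\Pi_{U_N}$ increase strongly to $\Pi_{U_\infty}$. Hence there are $\eps_N\to0$ such that
\[
\|(1-\Pi_U)\one_{je_1}-\pi^N\|\le\eps_N\qquad\text{whenever }U_N\subset U\subset U_\infty .
\]

Suppose that $\rho(x)=j$ and that $x$ is at distance more than $2N$ from all faces but one. The map $y\mapsto x+O(y-je_1)$ pulls $\Box_L$ back to such a set $U$. So $K\one_x$ is within $\eps_N$ of the image $\pi^N_x$ of $\pi^N$ under this map. Only $O_N(L^{d-2})$ sites of the layer are excluded, and for them we put $\pi_x^N=0$. By \eqref{e.orth},
\[
\limsup_L\Big[K(g_LJ\sF)-\sum_xg_L(x)\zeta_x\pi_x^N\Big]\le C\eps_N .
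\]
Since $\pi^N$ has finite support and $g$ is smooth, $\sum_xg_L(x)\zeta_x\pi^N_x\simeq g_LJ\sG^N$, where
\[
\sG_i^N=\sum_{y:\,y_1=i}\pi^N(y)\,\sF_j\big((B_{z+je_1-y})_z\big).
\]
By \eqref{e.iso}, the sequence $\sG^N$ is Cauchy in $\mathcal X$. Its limit is the required $\sK\sF$.
\end{proof}

\begin{lem}\label{l.M}
There are random variables $\sM_j\in[0,\omega]$, not depending on the sequence $b_L$, such that $W'(\eta)\,g_LJ\sF\simeq g_LJ(\sM\sF)$ for all $\sF$ and $g$.
\end{lem}

\begin{proof}
By independence, $[K(\xi\one_{\{\rho>n\}})]^2=\sigma^2L^{1-d}\sum_{\rho(x)>n}k_x\le C/n$. Together with Lemma~\ref{l.K} and \eqref{e.iso}, this shows that $\sK(\xi_0\sI_n)$ converges to a profile $\Xi$ at rate $Cn^{-1/2}$, and that $K\xi\simeq J\Xi$.

By \eqref{e.dyn}, $\eta-\xi$ is the fixed point of the map
\[
X\mapsto-K\xi+b/\Lambda+\Pi S\big(W(\xi+X)-W(\xi)\big),
\]
which contracts $[\cdot]$ by the factor $\omega/\Lambda<1$. Let $\mathsf H\in\mathcal X$ be the fixed point of the contraction
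\begin{equation}\label{e.H}
\mathsf H\mapsto-\Xi+(1-\sK)S\big(W(\xi_0+\mathsf H)-W(\xi_0)\big).
\end{equation}
We have $b\simeq0$ because $d\ge2$. By Lemma~\ref{l.K}, the first map sends $J\mathsf H$ to a field $\simeq J\mathsf H$. Therefore $\eta-\xi\simeq J\mathsf H$.

Set $\sM_j=W'(\xi_0+\mathsf H_j)$. On the layer $\{\rho=j\}$, the variables $T_x(\xi_0+\mathsf H_j)$ have a fixed law, and their mean square distance to $\eta_x$ tends to zero on average over $x$. As $W'$ is bounded and continuous,
\[
L^{1-d}\sum_{\rho(x)=j}\E|W'(\eta_x)-T_x\sM_j|^2\to0 .
\]
This proves the lemma for profiles with finitely many nonzero entries, all bounded. Such profiles are dense.
\end{proof}

\subsection{Convergence of the Boundary Form}

\begin{proof}[Proof of Proposition~\ref{p.layer}]
First let $a=g_L\one_{\{\rho\le n\}}=g_LJ\sI_n$. By Theorem~\ref{t.master}, $\|\beta\|$ is bounded, so $a\psi''(\beta)\simeq\sigma^2a$.

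Since $A_x=\Lambda-\mathcal L-W'(\eta_x)$, identity \eqref{e.R} gives $a\ol u=Ra+RW'(\eta)\,a\ol u$. This is again a fixed point equation with contraction factor $\omega/\Lambda$. By Lemma~\ref{l.M}, the field $g_LJ(1-R\sM)^{-1}R\sI_n$ solves it up to an error $\simeq0$. Therefore
\[
aw\simeq g_LJ\sF^n,\qquad\sF^n=(1-R\sM)^{-1}R\sI_n-\sigma^2\sI_n .
\]

Let $v=P^\perp(aw)$. Then $Kv=K(aw)$. The $\A$-orthogonality of $v$ to all $E$-valued fields means that $(\Lambda-\mathcal L)\Pi v=\Pi W'(\eta)v$. Hence $v=K(aw)+R\Pi W'(\eta)v$. The same argument, now with both lemmas, gives
\[
v\simeq g_LJ\sG^n,\qquad\sG^n=\big(1-R(1-\sK)\sM\big)^{-1}\sK\sF^n .
\]
Finally, $\|v\|_\A^2=\A(v,aw)=\E\inner{v,a(1-\psi''(\beta)V''(\eta))}$. By \eqref{e.B} and \eqref{e.iso}, $L^{1-d}\B^b(a)\to\kappa_n\int_{\pa\Omega}g^2\,dS$, where
\begin{equation}\label{e.kappan}
\kappa_n=\inner{\sF^n,\sI_n}_{\mathcal X}-\big\langle\sG^n,(1-\sigma^2(\Lambda-\sM))\sI_n\big\rangle_{\mathcal X}.
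\end{equation}
By \eqref{e.Bcont}, $L^{1-d}|\B^b(g_L)-\B^b(a)|\le C\|g\|_\infty^2n^{-1/2}$. So $\kappa_n$ converges to a limit $\kappa$, with $|\kappa_n-\kappa|\le Cn^{-1/2}$, and $\kappa$ has the stated property.

For continuity, recall that the fixed point of a family of uniform contractions is continuous in a parameter if the maps are pointwise continuous in it. So $\xi_0$ and $\sigma^2$ are continuous in $V$, and so is the uniform limit $\Xi$. The map \eqref{e.H} is then pointwise continuous, by dominated convergence, and hence $\mathsf H$ is continuous. It follows that multiplication by $\sM$ is strongly continuous. Thus $\sF^n$, $\sG^n$ and $\kappa_n$ are continuous, and so is the uniform limit $\kappa$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s.proofs}

This section uses the deterministic results of Section~\ref{s.berg}, whose proofs are independent of Sections~\ref{s.HS}--\ref{s.proofs}.

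\subsection{Infinite Volume Limit}

\begin{proof}[Proof of Theorem~\ref{t.inf}]
Let $v=\Gamma*\Gamma*F$ and $a^\infty=\Delta v=-\Gamma*F$. We use the standard estimates $\Gamma(x)\sim c_d|x|^{2-d}$ and $|\nabla\Gamma(x)|\le C|x|^{1-d}$ as $|x|\to\infty$; see \cite{LL10}. They show that $v$, $\nabla v$ and $a^\infty$ are $O(|x|^{4-d})$, $O(|x|^{3-d})$ and $O(|x|^{2-d})$ respectively.

Take $L$ large, and let $a=a[F]$ and $h=a^\infty-a$. Then $h$ is harmonic in $\Box_L$, so $a$ is the projection of $a^\infty$ onto $E$ in $\ell^2(\Z^d)$. In particular $\mathcal D_L=\|h\|^2$.

Let $\chi$ be a cutoff, smooth on scale $L$, equal to $1$ on $\Box_{L/4}$ and supported in $\Box_{L/2}$. Put $a'=\Delta(\chi v)\in E$. The decay estimates give
\[
\|h\|^2+\|a-a'\|^2=\|a^\infty-a'\|^2\le CL^{4-d}.
\]
If $\sum F\ne0$, then also $\|h\|^2\ge\sum_{x\notin D}(a^\infty_x)^2\ge cL^{4-d}$.

The Laplacian of $a-a'$ vanishes on $\Box_L\cap\{\rho\le L/4\}$. Lemma~\ref{l.rellich} therefore gives $\|a-a'\|_k^2\le CL^{3-d}$. By Lemma~\ref{l.k}, $\|a'\|_k^2\le CL^{-d}$. So \eqref{e.master} yields
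\[
\log\E_{\MM_L}e^{\inner{F,\phi}}=\sum_x\psi(a_x)+O(L^{3-d}).
\]
By \eqref{e.psi}, the derivative of $\psi(t)-\sigma^2t^2/2$ is $O(|t|^3)$. Hence
\[
\Big|\sum_x\psi(a_x)-\sum_x\psi(a_x^\infty)+\frac{\sigma^2}2\mathcal D_L\Big|\le C\sum_x|a_x^\infty|^3|h_x|+C\|h\|^4 .
\]
On $\Box_{L/2}$, \eqref{e.point} gives $|h_x|\le CL^{2-d}$, so this region contributes $O(L^{2-d})$ to the last sum. Its complement contributes at most $CL^{4-2d}\|a^\infty\|\|h\|$. Finally $\|h\|^4\le CL^{8-2d}\le CL^{3-d}$, because $d\ge5$.
\end{proof}

\subsection{Limits of the Rescaled Model}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $a=a_L(f)$. By \eqref{e.err}, \eqref{e.master} and \eqref{e.psi},
\[
|\Err_L(f)|\le C(1+\|a\|^2)\|a\|_*^2+C\|a\|_4^4 .
\]
Part (a) now follows from Proposition~\ref{p.a}.

Let $f$ be regular. Proposition~\ref{p.trace} gives $g^n\in C_c^\infty(\R^d)$ such that, as $n\to\infty$,
\[
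\int_{\pa\Omega}(g^n)^2\,dS\to I(f)<\infty,\qquad\limsup_LL\|a-L^{-d/2}g_L^n\|_*^2\to0 .
\]
Fix $t\in[0,1]$. By \eqref{e.Bcont} and Proposition~\ref{p.layer} with $b=ta$, we get $L\B^{ta}(a)\to\kappa I(f)$. The right side of \eqref{e.refined} is $O(L^{-5/4})$, by Proposition~\ref{p.a}. Hence
\begin{equation}\label{e.varlim}
L\big(\Var_{\mu^{ta}}\inner{a,\eta}-\sigma^2\|a\|^2\big)\longrightarrow\kappa I(f).
\end{equation}
The left side is bounded uniformly in $t$ and $L$. Integrating as in \eqref{e.cgf} gives the expansion in (b). The positivity of $I(f)$ is part of Proposition~\ref{p.trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tv}]
Choose $\varphi^j\in C_c^\infty(\Omega)$ with $\int\varphi^jf^i=\one_{\{i=j\}}$. For $\alpha\in\R^m$, let $f=\sum\alpha_if^i$ and $v=L^{2-d/2}\sum\alpha_j\varphi^j(\cdot/L)$. Then $\|\Delta v\|\le C|\alpha|$, and
\[
\inner{a_L(f),\Delta v}=\inner{F_L(f),v}=(1+o(1))|\alpha|^2
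\]
uniformly in $\alpha$. So $\|a_L(f)\|\ge c|\alpha|$ for large $L$. By Proposition~\ref{p.a}, the span of the $a_L(f^i)$ satisfies the hypothesis of Proposition~\ref{p.entropy} with $\delta=C/L$. The relative entropy is thus $O(L^{-2})$, and Pinsker's inequality gives the upper bound.

For the lower bound we may take $m=1$. Let $p$ and $q$ be the two densities. They are centered and have bounded sixth moments. The entropy bound gives $\|\sqrt p-\sqrt q\|_{L^2}\le C/L$. By \eqref{e.varlim} with $t=0$ and Cauchy--Schwarz, for large $L$ and any $r>0$,
\[
\frac cL\le\Big|\int s^2(p-q)\,ds\Big|\le r^2\|p-q\|_{L^1}+\frac CL\Big(\int_{|s|>r}s^4(p+q)\,ds\Big)^{1/2}\le r^2\|p-q\|_{L^1}+\frac C{rL}.
\]
It remains to fix $r$ large.
\end{proof}

\subsection{The Sign of the Correction}

\begin{proof}[Proof of Theorem~\ref{t.sign}]
(a) We condition on the variances, as in \cite{BS11,ENT18}. Let $\pi$ be the mixing law of the variance, so that
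\[
e^{-V(\xi)}\propto\int s^{-1/2}e^{-\xi^2/2s}\,\pi(ds).
\]
It has mean $\sigma^2$ and is not a point mass. It is carried by $(0,1/\lambda]$, since $\psi(t)\le t^2/2\lambda$.

The measure $\mu^0$ is a mixture over $s=(s_x)_{x\in D}$ of the laws $N(0,\diag s)$ conditioned on $E$. With respect to $\pi^{\otimes D}$, the density of $s$ is proportional to the integral of the Gaussian density over $E$. This is a constant times $(\det G_s)^{-1/2}$, where $G_s$ is the restriction of $K(\diag s)K$ to $E^\perp$. Conditioning reduces Gaussian variances, so
\[
\Var_{\mu^0}\inner{a,\eta}\le\sum_xa_x^2\,\E s_x .
\]
On $(0,1/\lambda]^D$ we have
\[
\pa_{s_x}\log\det G_s=\inner{K\one_x,G_s^{-1}K\one_x}\ge\lambda k_x .
\]
Given the other variances, $s_x$ therefore has a nonincreasing density with respect to the probability measure proportional to $e^{-\lambda k_xs/2}\pi(ds)$. Its conditional mean is at most the mean of that measure. The latter is at most $\sigma^2-c_\pi k_x$ with $c_\pi>0$, because the normalized tilts $e^{-ts}\pi(ds)$, $0\le t\le\lambda/2$, have variance bounded below. Hence
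\[
\Var_{\mu^0}\inner{a,\eta}-\sigma^2\|a\|^2\le-c_\pi\|a\|_k^2 .
\]
Take $a=a_L(1)$. Lemma~\ref{l.k} and \eqref{e.lower} give $\|a\|_k^2\ge c/L$ for large $L$. By \eqref{e.varlim}, $\kappa<0$.

(b) Take $\lambda=1-|\eps|$, $\Lambda=1+|\eps|$ and $b=0$, with $|\eps|\le1/2$. Then $\beta=0$ and $\omega=2|\eps|$. Since $A_x(\ol u_x-1)=-\eps\cos\eta_x$, we have $\|\ol u_x-1\|_{L^2}\le C|\eps|$. The identity $\E[V''(\eta_x)\ol u_x]=1$ then gives
\[
\E\ol u_x=1-\eps\,\E\cos\eta_x+O(\eps^2).
\]
Let $\varphi(t)=\E\cos(t\eta_x)$. We have $\Pi V'(\eta)=\eta+\eps\Pi\sin\eta$, and $(\Pi\sin\eta)_x$ is centered with bounded variance. So \eqref{e.ibp} with $X=\sin(t\eta_x)$ gives $\varphi'(t)=-t(1-k_x)\varphi(t)+O(\eps)$. Thus $\varphi(1)=e^{-(1-k_x)/2}+O(\eps)$.

The same computation for $E=\R^D$, where $k_x=0$ and $\E\ol u_x=\sigma^2$, gives $\sigma^2=1-\eps e^{-1/2}+O(\eps^2)$. Consequently
\[
-\eps^{-1}\E w_x=e^{-1/2}(e^{k_x/2}-1)+O(\eps)\ge k_x/4-C|\eps| .
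\]
Use this in \eqref{e.B} for $\rho(x)\le n$, and use \eqref{e.w} for all other terms. Since $k_x\ge c$ on $\{\rho=1\}$, Proposition~\ref{p.layer} with $g_L=1$ yields
\[
-\kappa/\eps\ge c-Cn|\eps|-C/n .
\]
This is positive if $n$ is large and then $\eps$ is small.

(c) For a small fixed $\eps$, consider the potentials
\[
\xi^2/2-\eps(\cos\theta\cos\xi+\sin\theta\cos2\xi),\qquad\theta\in[0,\pi].
\]
They satisfy \eqref{e.V} with common constants, and none is quadratic. By (b), $\kappa$ has opposite signs at the two ends of this path. By Proposition~\ref{p.layer} it is continuous in $\theta$, so it vanishes somewhere.
\end{proof}

\section{Bergman Projection and Green's Function Estimates}\label{s.berg}

Let $\nabla_iv=v(\cdot+e_i)-v$. For finitely supported $v$, summation by parts gives $\|\nabla^2v\|=\|\Delta v\|$. If $v$ is supported in $D$ and $r\ge1$, summing along lines normal to the faces gives
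\begin{equation}\label{e.slab}
\|v\one_{\{\rho\le r\}}\|\le Cr\|\nabla v\| .
\end{equation}
We write $\Gamma_L$ for the Dirichlet Green's function of $-\Delta$ on $\Box_L$.

\subsection{The Diagonal of the Bergman Projection}

The upper bound below is essentially in \cite[Section 4]{T23}.

\begin{lem}\label{l.k}
We have $k_x\le C\rho(x)^{-d}$ on $D$, and $k_x\ge c$ when $\rho(x)=1$.
\end{lem}

\begin{proof}
Let $h\in E^\perp$ and $1\le r<\rho(x)$. Simple random walk from $x$ first reaches $\{|y-x|_\infty=r\}$ at any given point with probability at most $Cr^{1-d}$; see \cite{LL10} or \cite[Section 7]{T23}. By Jensen's inequality, $r^{d-1}h_x^2\le C\sum_{|y-x|_\infty=r}h_y^2$. Summing over $r$ gives $\rho(x)^dh_x^2\le C\|h\|^2$, which is trivial if $\rho(x)=1$. Now take $h=K\one_x$.

For the lower bound, let $q(\theta)\in(0,1)$ solve $q+q^{-1}=2+2\sum_{i=2}^d(1-\cos\theta_i)$. For $y=(y_1,y')$ with $y_1\ge0$, put
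\[
h(y)=\int_{[1,2]^{d-1}}q(\theta)^{y_1}\cos(\theta\cdot y')\,d\theta .
\]
This function is harmonic for $y_1\ge1$, equals $1$ at the origin, and is square summable by Plancherel's theorem. Move it by a lattice isometry which sends $0$ to $x$ and $e_1$ to an inner normal. Its restriction to $D$ lies in $E^\perp$, and \eqref{e.point} gives $k_x\ge c$.
\end{proof}

\subsection{A Discrete Rellich Inequality}

The following argument is a lattice version of the translation method for Lipschitz domains; compare Savar\'e \cite{Sa98}.

\begin{lem}\label{l.rellich}
Let $a=a[F]$ and $1\le r\le L+2$. Then
\begin{equation}\label{e.rellich}
\|a\|_*^2\le Cr^{-1}\|a\|^2+Cr\|F\one_{\{\rho\le r\}}\|\,\|a\| .
\end{equation}
If $F$ is supported in $\{\rho\le r\}$, then
\begin{equation}\label{e.rellich2}
\|a\|\le Cr^2\|F\|,\qquad\|a\|_*^2\le Cr^3\|F\|^2 .
\end{equation}
\end{lem}

\begin{proof}
As $\|a\|_*\le\|a\|$, we may assume $r\ge12$ in \eqref{e.rellich}. Write $a=\Delta v$ with $v$ supported in $\Box_L$. Let $z=\nabla_1v$ and $n(x)=L+2-x_1$. Let $\chi\in[0,1]$ be a function of $n$, smooth on scale $r$, equal to $1$ for $n\le r/3$ and to $0$ for $n\ge2r/3$. Then $\chi z$ is supported in $\Box_L\cap\{\rho\le r\}$. Hence
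\[
\inner{F,\chi z}=\inner{a,\Delta(\chi z)}=\inner{a,\chi\nabla_1a}+\inner{a,\Delta(\chi z)-\chi\Delta z}.
\]
We have $\|\nabla z\|\le\|a\|$. By \eqref{e.slab}, it follows that $\|\chi z\|\le Cr\|a\|$ and
\[
\|\Delta(\chi z)-\chi\Delta z\|\le Cr^{-1}\|\nabla z\|+Cr^{-2}\|z\one_{\{\rho\le r\}}\|\le Cr^{-1}\|a\| .
\]
Next, $(\nabla_1a)^2=\nabla_1(a^2)-2a\nabla_1a$, and summation by parts gives $|\sum\chi\nabla_1(a^2)|\le Cr^{-1}\|a\|^2$. So $\sum\chi(\nabla_1a)^2$ is bounded by the right side of \eqref{e.rellich}.

Since $a=0$ where $n=0$, Hardy's inequality on each line gives
\[
\sum_{1\le n(x)\le r/3}n(x)^{-2}a_x^2\le4\sum\chi(\nabla_1a)^2 .
\]
Sum the corresponding bounds over the $2d$ faces. The sites with $\rho>r/3$ contribute at most $9r^{-2}\|a\|^2$ to $\|a\|_*^2$, and \eqref{e.rellich} follows.

If $F$ is supported in $\{\rho\le r\}$, two applications of \eqref{e.slab} give $\|a\|^2=\inner{F,v}\le Cr^2\|F\|\|a\|$. With \eqref{e.rellich}, this proves \eqref{e.rellich2}.
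\end{proof}

For point masses we need two Sobolev inequalities. Let $d\le3$, let $v$ be supported in $\Box_L$, and let $x,y\in\Box_L$. Then
\begin{equation}\label{e.sob}
|v(y)|\le C\rho(y)^{2-d/2}\|\Delta v\|,\qquad|v(x)-v(y)|\le CL^{2-d/2}\Big(\frac{|x-y|}L\Big)^{1/4}\|\Delta v\| .
\end{equation}
Both follow from Cauchy--Schwarz in the Fourier inversion formula, with weight $r^{-4}+|\theta|^4$, and the bound
\[
\int_{\R^d}\frac{|\theta|^\alpha\,d\theta}{r^{-4}+|\theta|^4}\le Cr^{4-d-\alpha}\qquad(\alpha=0,\tfrac12).
\]
For the second inequality, take $r=L$ and use $\|v\|\le CL^2\|\Delta v\|$. For the first, take $r=\rho(y)$ and replace $v$ by $\chi v$, where $\chi(y)=1$ and $\chi$ cuts off smoothly to the slab of width $2r$ along a face nearest to $y$. By \eqref{e.slab}, $r^{-2}\|\chi v\|+\|\Delta(\chi v)\|\le C\|\Delta v\|$.

\begin{prop}\label{p.a}
If $|f|\le1$, then $a=a_L(f)$ satisfies
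\[
\|a\|\le C,\qquad\|a\|_*^2+\|a\|_\infty^2\le CL^{-1},\qquad\|a\|_4^4\le CL^{-3/2}.
\]
If $f$ is regular, nonnegative and not zero, then
\begin{equation}\label{e.lower}
\liminf_LL\|a_L(f)\one_{\{\rho=1\}}\|^2>0 .
\end{equation}
\end{prop}

\begin{proof}
By the triangle inequality, it suffices to prove the upper bounds for $a=a[F]$ in two cases. If $F=L^{-d/2-2}f_0(\cdot/L)$, then $\|F\|\le CL^{-2}$, and \eqref{e.rellich2} with $r=L+2$ bounds $\|a\|$ and $\|a\|_*$. If $d\le3$ and $F=L^{d/2-2}\one_y$ with $y\in\Box_L$, put $r=\rho(y)-1$. Then \eqref{e.sob} gives $\|a\|^2\le C(r/L)^{4-d}$, and \eqref{e.rellich} gives $\|a\|_*^2\le Cr^{-1}\|a\|^2\le C/L$.

Write $a=h-\Gamma_LF$, where $h\in E^\perp$ equals $a$ on $\{\rho=1\}$. In the first case $|\Gamma_LF|\le CL^{-d/2}$. In the second, $|\Gamma_LF(x)|$ is at most $CL^{-1}\log(2L)$ if $d=2$, and at most $CL^{-1/2}(1+|x-y|)^{-1}$ if $d=3$. So $\Gamma_LF$ obeys the asserted $\ell^\infty$ and $\ell^4$ bounds.

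We turn to $h$. We know that $\sum_{\rho=1}h^2\le C/L$, so $\|h\|_\infty^2\le C/L$ by the maximum principle. For $j\ge2$, the function $\min(\rho,j)-1$ is concave, vanishes on $\{\rho=1\}$, and has Laplacian at most $-1$ on $\{\rho=j\}$. Therefore $\Gamma_L\one_{\{\rho=j\}}\le1$ on $\{\rho=2\}$. The Poisson kernel of $\Box_L$ at an outer boundary point $z$ is $\Gamma_L(\tilde z,\cdot)$, where $\tilde z$ is the neighbor of $z$ in $\Box_L$. By Jensen's inequality,
\[
\sum_{\rho=j}h^2\le\sum_zh_z^2\,(\Gamma_L\one_{\{\rho=j\}})(\tilde z)\le C/L .
\]
Hence $\|h\|\le C$, and $h^2\le C\rho^{-2}$ by \eqref{e.point}. We conclude that
\[
\|h\|_4^4\le CL^{-1}\sum_{j\ge1}\min(L^{-1},j^{-2})\le CL^{-3/2}.
\]

For \eqref{e.lower}, let $v=\Gamma_L1$. Comparison with parabolas gives $c\rho^2\le v\le CL\rho$ on $\Box_L$. So $\inner{F_L(f),v}\ge cL^{d/2}$ for large $L$. The field $\Delta v+1$ vanishes on $\Box_L$ and is $O(L)$ on $\{\rho=1\}$. Since $a_L(f)$ is orthogonal to constants,
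\[
\inner{F_L(f),v}=\inner{a_L(f),\Delta v+1}\le CL^{(d+1)/2}\|a_L(f)\one_{\{\rho=1\}}\| .\qedhere
\]
\end{proof}

\subsection{Convergence of the Boundary Values}

For a sequence $a=(a_L)$ of fields on $D=\Box_{L+1}$, let $\mathcal N(a)=\limsup_LL^{1/2}\|a_L\|_*$. For $g\in C_c^\infty(\R^d)$, Riemann sums give
\[
\mathcal N(L^{-d/2}g_L)=c_0\|g\|_{L^2(\pa\Omega)},\qquad c_0^2=\sum_{j\ge1}j^{-2}.
\]
We say that $a$ has \emph{trace} $\gamma\in L^2(\pa\Omega)$ if there are $g^n\in C_c^\infty(\R^d)$ with $g^n\to\gamma$ in $L^2(\pa\Omega)$ and $\mathcal N(a_L-L^{-d/2}g_L^n)\to0$. In that case $\mathcal N(a)=c_0\|\gamma\|_{L^2(\pa\Omega)}$. The sequences with a trace therefore form an $\mathcal N$-closed linear space, on which the trace is linear and continuous.

To control the edges of the cube, we use a theorem of Mayboroda and Maz'ya \cite[Theorem 1.1]{MM08}: \emph{if $\Omega\subset\R^d$ is a bounded convex domain, $f\in C_c^\infty(\Omega)$, and $u\in H_0^2(\Omega)$ solves $\Delta_{\R^d}^2u=f$, then the Hessian of $u$ is bounded.} We also use the local $H^4$ and $C^m$ estimates for the clamped problem at interior points and flat boundary points \cite{ADN59}.

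\begin{prop}\label{p.trace}
If $f$ is regular, then $a_L(f)$ has trace $\Delta_{\R^d}u|_{\pa\Omega}$. In particular $I(f)<\infty$, and $I(f)>0$ if $f$ is nonnegative and not zero.
\end{prop}

\begin{proof}
The positivity follows from the first assertion and \eqref{e.lower}. For the first assertion, we argue by approximation. Suppose that it holds for $f^n$, that $\mathcal N(a_L(f-f^n))\to0$, and that $\Delta_{\R^d}u^n\to\Delta_{\R^d}u$ in $L^2_{\rm loc}$ of the open faces. By the closedness just noted, it then holds for $f$.

\emph{Step 1: $u=U\prod_i(1-x_i^2)^2$ with $U\in C_c^\infty(\R^d)$.} Let $g=\Delta_{\R^d}u$ and $a'=L^{-d/2}g_L$. Set
\[
p_L(x)=\prod_i\big((1+1/L)^2-x_i^2\big)\big((1+2/L)^2-x_i^2\big).
\]
Let $v=L^{2-d/2}(Up_L)(\cdot/L)$ on $\Box_{L+2}$ and $v=0$ elsewhere. Then $v$ is supported in $\Box_L$. Taylor's formula gives $\Delta v=a'+O(L^{-d/2-1})$ on $D$, so $\|Ka'\|=O(1/L)$.

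Taylor's formula also gives $\Delta a'=F_L(f)+O(L^{-d/2-4})$ on $\Box_L$. Since $\Pi a'=a[\Delta a']$, \eqref{e.rellich2} shows that $\|\Pi a'-a_L(f)\|=O(L^{-2})$. Hence $\mathcal N(a_L(f)-a')=0$, as required.

\emph{Step 2: $f\in C_c^\infty(\Omega)$.} Let $\Sigma$ be the union of the $(d-2)$-dimensional faces of $\Omega$, and $\Sigma_\eps$ its $\eps$-neighborhood. Let $\chi$ be a cutoff, smooth on scale $\eps$, equal to $1$ on $\Sigma_\eps$ and supported in $\Sigma_{2\eps}$. The function $u^\eps=(1-\chi)u$ is smooth on $\ol\Omega$, vanishes near $\Sigma$, and vanishes together with its gradient on $\pa\Omega$. It therefore has the form in Step 1. It agrees with $u$ outside $\Sigma_{2\eps}$.

For small $\eps$, the function $u$ is biharmonic in $\Omega\cap\Sigma_{3\eps}$, and $|u|\le C\eps^2$ there by \cite{MM08}. A ball of radius $\eps/4$ centered in $\ol\Omega\cap(\Sigma_{2\eps}\setminus\Sigma_\eps)$ meets at most one face. By the rescaled local estimates, the derivatives of $u$ of order $m\le4$ are $O(\eps^{2-m})$ on that set. So
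\[
f-\Delta_{\R^d}^2u^\eps=\Delta_{\R^d}^2(\chi u)
\]
is $O(\eps^{-2})$ and is supported in a set of volume $O(\eps^2)$. For large $L$, the corresponding lattice source has norm at most $C\eps^{-1}L^{-2}$ and is supported in $\{\rho\le3\eps L\}$. By \eqref{e.rellich2},
\[
\mathcal N\big(a_L(f-\Delta_{\R^d}^2u^\eps)\big)^2\le C\eps .
\]
Now let $\eps\to0$.

\emph{Step 3: regular $f$.} By linearity there are two cases. If $f$ is continuous, choose $f^n\in C_c^\infty(\Omega)$ converging to $f$ in $L^2$. By \eqref{e.rellich2}, $\mathcal N(a_L(f-f^n))\le C\|f-f^n\|_{L^2}$.

If $f=\delta_y$, let $f^n$ be a smooth probability density supported within $1/n$ of $y$. By \eqref{e.sob}, $\limsup_L\|a_L(f-f^n)\|\le Cn^{-1/4}$. For large $n$ and $L$, the source vanishes on $\{\rho\le c_yL\}$ with $c_y>0$. So \eqref{e.rellich} gives $\mathcal N(a_L(f-f^n))\le Cn^{-1/4}$.

In both cases $u^n\to u$ in $H_0^2(\Omega)$, and $f^n\to f$ in $L^2$ near $\pa\Omega$. Hence $u^n\to u$ in $H^4$ near each point of an open face, and the boundary values of the Laplacians converge in $L^2_{\rm loc}$.
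\end{proof}

\begin{remark}\label{r.lip}
For bounded $f$, Theorem~\ref{t.main}(a) also holds for the model on $L\mathcal O\cap\Z^d$, where $\mathcal O$ is any bounded Lipschitz domain, with $C$ depending on $\mathcal O$. Let $D$ be this set together with its outer boundary, and let $\rho=1+\operatorname{dist}(\cdot,\R^d\setminus L\mathcal O)$. Take $|f|\le1$, $F=F_L(f)$ and $a=a[F]=\Delta v$. As before, $k_x\le C\rho(x)^{-d}$ and $\|a\|\le C$.

Cover $\pa\mathcal O$ by finitely many charts, in each of which $\mathcal O$ lies below a Lipschitz graph in some direction $e\in\Z^d$. Let $\chi$ be a cutoff to such a chart on scale $L$, and let $z=v(\cdot+je)-v$ with $1\le j\le cL$. Then $\chi z$ is supported in $L\mathcal O$, $\|\nabla z\|\le Cj$ and $\|z\|\le CjL$. The computation in Lemma~\ref{l.rellich} gives
\[
\sum\chi\,\big(a(\cdot+je)-a\big)^2\le Cj/L .
\]
In the chart, $a(x+je)=0$ when $\rho(x)\le cj$. Hence $\|a\one_{\{\rho\le j\}}\|^2\le Cj/L$ for all $j\ge1$, and summation over dyadic $j$ gives $\|a\|_k^2\le C/L$.

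Finally, $a=K\Gamma_LF-\Gamma_LF$ and $|\Gamma_LF|\le CL^{-d/2}$. So $a_x^2\le C(k_x+L^{-d})$ by \eqref{e.point}, and $\|a\|_4^4\le C/L$. Theorem~\ref{t.master} now applies as for the cube.
\end{remark}

\end{document}
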